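\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\title{On Bulinskaya's lemma and transversality for random series without densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a random field $X=f+\sum_k\xi_kf_k$ from an open subset of $\R^D$ to $\R^d$, with independent coefficients that may be discrete. The law of $X(t)$ can then be singular, and the usual forms of Bulinskaya's lemma do not apply. We prove this lemma, and more generally Thom's transversality theorem, for analytic series and for smooth series whose terms decay at most geometrically, under a spanning condition on the $f_k$. For holomorphic series with zero-free terms we obtain a necessary and sufficient condition on the coefficients. For power series we obtain an inequality of Schanuel type; in particular, the zeros of $\sum\pm z^k$ are almost surely algebraically independent. The examples include eigenfunction expansions, Berry's wave and the Bargmann--Fock field with random signs, and random Euler products.
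\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{History and present state of Bulinskaya's lemma}

In 1961, Bulinskaya \cite{Bu} proved that a $C^1$ process with bounded one-dimensional densities is almost surely (a.s.) nowhere tangent to a given level. Her lemma and its versions for random fields \cite{AT,AW,NS} are the usual first step in the study of level sets. They ensure that the zero set is a manifold, that critical points are non-degenerate, and that both are stable under small perturbations.

The hypotheses have since been weakened in two directions. Armentano, Aza\"is and Le\'on \cite{AAL} showed by a local time argument that the irregular part of a level set is negligible as soon as the paths are $C^1$ and the integrated density is bounded near the level. Lerario and Stecconi \cite{LS} proved the full Thom transversality theorem for smooth Gaussian fields, using the Cameron--Martin theorem. A related statement for prevalent maps is due to Hunt, Sauer and Yorke \cite{HSY}. All these results need a density, either for the values of the field or for a finite-dimensional family of perturbations.

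Series with random signs often have no such density. For instance, if the Gaussian coefficients of Berry's planar wave are replaced by signs, the law of the value at any point is carried by a set of Hausdorff dimension zero. No central limit theorem helps, since the field is fixed and its first terms dominate. The problem is whether Bulinskaya's lemma survives in this situation.

For polynomials of large degree with integer coefficients, double roots were studied by arithmetic methods in \cite{PSZ,FS}. For infinite series, the closest result is due to Michelen and Yakir \cite[Theorem 1.3]{MY}; see also \cite[Theorem 2]{MY2}. They proved that a.s.\ the series $\sum\xi_kz^k$, with i.i.d.\ coefficients having a logarithmic moment, has no double zero in the punctured unit disc. Their proof uses Jensen's formula and the finiteness of the critical set of a truncation, both specific to one variable. We know of no earlier result of this kind for analytic series in several variables, for conditions involving several points, or for an arbitrary smooth drift.

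The aim of this paper is to solve the problem in any dimension, for arbitrary non-constant i.i.d.\ coefficients, and for transversality to arbitrary submanifolds. Section \ref{s:ex} shows that the conditions are easy to check on the standard models.

\section{Main results}

Let $T\subset\R^D$ be open and let $\cC=C^\infty(T,\R^d)$, with its usual topology. We write
\[
\|g\|_{R,t}=\max_{|\alpha|\le R}|\partial^\alpha g(t)|.
\]
We study series
\begin{equation}\label{e:X}
X=f+\sum_{k\ge1}\xi_kf_k,
\end{equation}
where $f,f_k\in\cC$ are deterministic, the $\xi_k$ are independent, and the sum is assumed to converge a.s.\ in $\cC$. Throughout, $(\xi_k')$ is an independent copy of $(\xi_k)$.

Let $W\subset T\times\R^d$ be a smooth submanifold. A \emph{tangency} of $F\in\cC$ is a pair $(t,\lambda)$, with $\lambda$ a unit vector of $\R^d$, such that $(t,F(t))\in W$ and $(-F'(t)^\top\lambda,\lambda)$ is normal to $W$ at that point. The graph of $F$ is transversal to $W$ exactly when there is no tangency, and we then say that $F$ is \emph{transversal to $W$}. For $W=T\times\{u\}$, this is Bulinskaya's condition that $u$ be a regular value of $F$.

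Some hypothesis is needed, even for stationary covariances. Take $\gamma>1$, independent random signs $\xi_k,\zeta_k$, and
\begin{equation}\label{e:counter}
X(t)=f(t)+\sum_{k\ge1}e^{-k^\gamma}(\xi_k\cos kt+\zeta_k\sin kt).
\end{equation}
There is a smooth periodic $f$ for which \emph{every} path has a zero of infinite order (Appendix \ref{a:counter}). We shall see that this cannot happen when $f$ is analytic, nor when $\gamma\le1$.

Our first result is deterministic. It sorts the non-transversal maps into countably many sets, each of which is flat to second order in some direction. By convention, $\R^0$ is a point of unit mass.

\begin{prop}\label{p:cells}
Given $W$, there is a countable family of \emph{cells} with the properties below. A cell consists of compact boxes $L\subset T$ and $S\subset\R^e$, where $0\le e\le D$, constants $R,C,\eps_0>0$, and sets $A(s,\eps)\subset\cC$ for $s\in S$ and $0\le\eps\le\eps_0$. For each $\eps$, the set $\{(F,s):F\in A(s,\eps)\}$ is closed.
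\begin{enumerate}
\item[(a)] For each $F\in A(s,\eps)$ there are $t\in L$ and a unit vector $\lambda$ such that
\begin{equation}\label{e:flat}
|\lambda\cdot(\widetilde F-F)(t)|\le C\big(\|\widetilde F-F\|_{R,t}^2+\eps\big)\qquad\text{for all }\widetilde F\in A(s,\eps).
\end{equation}
If $\eps=0$, one can choose $t$ so that $F$ has a tangency at $t$ and \eqref{e:flat} holds for every tangency $(t,\lambda)$.
\item[(b)] If $F$ has a tangency, there are a cell and an interior point $s_0$ of $S$ with the following property. For every $N\ge1$ and all sufficiently small $\eps>0$, we have $F\in A(s,\eps)$ whenever $|s-s_0|\le\eps^{1/N}$.
\item[(c)] If, in (b), $W$ and $F$ are real analytic, then $F\in A(s,0)$ for all $s$ near $s_0$.
\end{enumerate}
\end{prop}

The proof is given in Section \ref{s:cells}. For pairwise disjoint finite sets of indices $B_1,B_2,\dots$, put
\[
m_j(t,\lambda)=\max_{k\in B_j}|\lambda\cdot f_k(t)|.
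\]
The next two theorems replace the density by a lower bound on $m_j$.

\begin{thm}[Analytic series]\label{t:an}
Let the $\xi_k$ be real, i.i.d.\ and non-constant, and let $b_k$ be numbers such that $|\xi_k|=O(b_k)$ a.s. Assume that:
\begin{enumerate}
\item[(i)] the paths of $X$ are a.s.\ real analytic;
\item[(ii)] there are disjoint finite sets $B_j$ such that, for every $t$, every unit vector $\lambda$ and every $R$, we have $m_j(t,\lambda)>0$ for large $j$ and
\[
\Big(\sum_{k\in B_j}b_k\|f_k\|_{R,t}\Big)^2=o\big(m_j(t,\lambda)\big).
\]
\end{enumerate}
Then, for every real analytic submanifold $W$, a.s.\ $X$ is transversal to $W$.
\end{thm}

Because of the square, (ii) is a weak requirement. The vectors $f_k(t)$, $k\in B_j$, must span $\R^d$, but they may be very badly conditioned.

\begin{thm}[Smooth series]\label{t:sm}
Let the $\xi_k$ be real, i.i.d.\ and non-constant. Assume that for every compact $L\subset T$ and every $R$ there are disjoint sets $B_j$ of bounded cardinality, and constants $\theta_0,\theta\in(0,1)$ and $C_0$, such that, uniformly in $t\in L$ and $|\lambda|=1$:
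\begin{enumerate}
\item[(i)] $m_j(t,\lambda)\ge\theta_0^j/C_0$, and $m_i(t,\lambda)\le C_0\theta^{i-j}m_j(t,\lambda)$ for $i\ge j$;
\item[(ii)] $\max_{k\in B_j}\|f_k\|_{R,t}^2=o\big(m_j(t,\lambda)\big)$.
\end{enumerate}
Then, for every smooth submanifold $W$, a.s.\ $X$ is transversal to $W$.
\end{thm}

\begin{rem}
The proof of Theorem \ref{t:sm} ends with the local time argument of \cite[Section 3]{AAL}. A small-ball estimate for the sets $A(s,\eps)$ takes the place of the bound on the density.
\end{rem}

For distinct points $t_1,\dots,t_n$, the vector $(\partial^\beta X(t_i))_{i\le n,|\beta|\le r}$ is again a series of the form \eqref{e:X}, in the variable $(t_1,\dots,t_n)$. Its graph is the \emph{multijet} of $X$. Hence both theorems apply to conditions involving derivatives at several points. Here is the main instance.

\begin{thm}[Thom's theorem for eigenfunction series]\label{t:eig}
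Let $\cM$ be a closed real analytic Riemannian manifold, and let $(\varphi_k)$ be a real orthonormal basis with $-\Delta\varphi_k=\nu_k^2\varphi_k$ and $0\le\nu_1\le\nu_2\le\cdots$. Let the $\xi_k$ be real, i.i.d.\ and non-constant, with $\E|\xi_1|^a<\infty$ for some $a>0$. Put
\[
X=f+\sum_k\xi_ke^{-\nu_k^\gamma}\varphi_k .
\]
\begin{enumerate}
\item[(a)] If $\gamma\ge1$ and $f$ is analytic, each multijet of $X$ is a.s.\ transversal to any given analytic submanifold of the multijet space.
\item[(b)] If $\cM=\R^D/2\pi\Z^D$ with the trigonometric basis, $0<\gamma\le1$ and $f$ is smooth, the same holds for any given smooth submanifold.
\end{enumerate}
In both cases, a given level is a.s.\ regular, and $X$ is a.s.\ a Morse function with distinct critical values.
\end{thm}

\begin{rem}
By \eqref{e:counter}, the threshold $\gamma=1$ in (b) cannot be raised. We do not treat $\gamma<1$ on general manifolds.
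\end{rem}

For holomorphic series with zero-free terms, the condition on the coefficients can be found exactly.

\begin{thm}\label{t:bertini}
Let $\Omega\subset\C^D$ be open, and let the $f_k$ be holomorphic and nowhere zero on $\Omega$. Let the $\xi_k$ be independent complex variables such that $\sum\xi_kf_k$ a.s.\ converges locally uniformly. The following are equivalent:
\begin{enumerate}
\item[(i)] the law of the sequence $(\xi_k)$ has no atom;
\item[(ii)] for every holomorphic $f$, a.s.\ $0$ is a regular value of $f+\sum\xi_kf_k$.
\end{enumerate}
\end{thm}

This covers Dirichlet series, and power series away from the coordinate hyperplanes, with arbitrary weights and gaps. The theorem of Michelen and Yakir is the case $D=1$, $f=0$, $f_k=z^k$ with i.i.d.\ coefficients.

\begin{thm}[Schanuel property]\label{t:sch}
Let $F(z)=\sum_{\alpha\in\N^D}\xi_\alpha z^\alpha$ have independent complex coefficients with $\inf_\alpha\P(\xi_\alpha\ne\xi_\alpha')>0$. Suppose that it a.s.\ converges absolutely in $\Omega=\{\max_l|z_l|<\rho_0\}$, where $0<\rho_0\le\infty$. Let $\K\subset\C$ be a countable field. Then a.s.\ every multijet of $F$ on $\Omega\setminus\{0\}$ is transversal to the smooth locus of every irreducible variety defined over $\overline\K$. In particular, a.s., for all $n,r$ and all distinct $z_1,\dots,z_n\in\Omega\setminus\{0\}$,
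\begin{equation}\label{e:sch}
\operatorname{trdeg}_\K\K\big(z_i,\partial^\beta F(z_i):i\le n,\ |\beta|\le r\big)\ \ge\ n\binom{D+r}{r}.
\end{equation}
\end{thm}

\begin{rem}
For $D=1$ and $r=0$, \eqref{e:sch} says in particular that the non-zero roots of $F$ are algebraically independent. Inequalities of this form appear in Zilber's theory of generic functions \cite{Zi}. They are known for Liouville functions \cite{Wi2} and for residual sets of smooth functions \cite{LG}. Theorem \ref{t:sch} gives them for almost every choice of signs in $\sum\pm z^k$ or $\sum\pm z^k/k!$.
\end{rem}

\subsection{Regularity at almost every level}

For any smooth field, the theorems of Sard and Fubini show that almost every $u$ is a.s.\ a regular value. This is not enough in applications. Nodal sets and critical points concern the single level $0$, which is exceptional in \eqref{e:counter}. Our results concern a prescribed level. They are qualitative: we give no bound for the probability of a near tangency of $X$.

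\section{Proof of Proposition \ref{p:cells}}\label{s:cells}

We first define the cells. Let $q\ge1$ be the codimension of $W$. Cover $W$ by the interiors of countably many closed balls $O\subset T\times\R^d$, each with a submersion $\Phi$ from a neighbourhood of $O$ to $\R^q$ such that $W\cap O=\{\Phi=0\}\cap O$. If $W$ is analytic, take $\Phi$ analytic. Put
\[
h_F(t)=\Phi(t,F(t)).
\]
Let $\cP$ be the ring of polynomials with integer coefficients in symbols that stand for the components of $h_F$ and all their partial derivatives. For $P\in\cP$, write $P[F]$ for the resulting function of $t$. The ring $\cP$ is countable and closed under partial differentiation.

A cell is specified by the following data, for which there are countably many choices:
\begin{itemize}
\item a pair $(O,\Phi)$;
\item a splitting $t=(v,s)\in\R^p\times\R^e$ of the coordinates, and a compact box $L=U\times S\subset T$ with rational vertices;
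\item an element $G\in\cP^p$, and an integer $R\ge1$ bounding the order of the derivatives in $G$;
\item an integer $M\ge1$.
\end{itemize}
Let $K$ be the set of $F\in\cC$ such that $(t,F(t))\in O$ and $\|F\|_{R+1,t}\le M$ on $L$, and
\begin{equation}\label{e:bilip}
|v-\tilde v|\le M\,\big|G[F](v,s)-G[F](\tilde v,s)\big|\qquad(v,\tilde v\in U,\ s\in S).
\end{equation}
Let $A(s,\eps)$ be the set of $F\in K$ for which there are $v\in U$ and a unit vector $\mu\in\R^q$ such that, at $t=(v,s)$,
\begin{equation}\label{e:defA}
G[F](t)=0,\qquad |h_F(t)|\le\eps,\qquad |\mu^\top h_F'(t)|\le\eps .
\end{equation}
The closedness statement follows from the compactness of $U$ and of the unit sphere.

\begin{proof}[Proof of (a)]
All implied constants depend only on the cell. Let $F,\widetilde F\in A(s,\eps)$. Choose $(t,\mu)$ for $F$ and $\tilde t$ for $\widetilde F$ as in \eqref{e:defA}, and put $\delta=\|\widetilde F-F\|_{R,t}$. The value $G[F](t)$ is a Lipschitz function of the $R$-jet of $F$ at $t$. Since $G[\widetilde F](\tilde t)=G[F](t)=0$, inequality \eqref{e:bilip} for $\widetilde F$ gives
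\[
|\tilde t-t|\le M\big|G[\widetilde F](t)-G[F](t)\big|=O(\delta).
\]
Similarly, $\mu^\top h'_{\widetilde F}(t)=\mu^\top h'_F(t)+O(\delta)=O(\eps+\delta)$. Taylor's formula on $L$ now yields
\[
\mu\cdot h_{\widetilde F}(t)=\mu\cdot h_{\widetilde F}(\tilde t)-\mu^\top h'_{\widetilde F}(t)(\tilde t-t)+O(\delta^2)=O(\eps+\delta^2).
\]
Write $\Phi=\Phi(t,y)$ and $\lambda_0=\partial_y\Phi(t,F(t))^\top\mu$. Taylor's formula for $\Phi$ gives
\[
\mu\cdot h_{\widetilde F}(t)=\mu\cdot h_F(t)+\lambda_0\cdot(\widetilde F-F)(t)+O(\delta^2).
\]
Hence $\lambda_0\cdot(\widetilde F-F)(t)=O(\eps+\delta^2)$.

It remains to bound $|\lambda_0|$ from below. We have $|\Phi'^\top\mu|\ge c>0$ on $O$, and
\[
\Phi'(t,F(t))^\top\mu=\big(h_F'(t)^\top\mu-F'(t)^\top\lambda_0,\ \lambda_0\big).
\]
So $|\lambda_0|$ is bounded below when $\eps\le\eps_0:=c/2$, and \eqref{e:flat} holds with $\lambda=\lambda_0/|\lambda_0|$. When $\eps=0$, the last identity shows that $(t,\lambda)$ is a tangency, and that every tangency at $t$ comes from some admissible $\mu$.
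\end{proof}

For the remaining assertions we pass to a maximal non-singular system of equations. This device is standard in real analytic geometry; see Wilkie \cite{Wi}. In one variable it amounts to differentiating until the zero becomes simple, as in \cite{MY}.

\begin{proof}[Proof of (b) and (c)]
Suppose that $F$ has a tangency at $t_0$, and choose $O$ containing $(t_0,F(t_0))$ in its interior. Let
\[
I=\{P\in\cP:P[F](t_0)=0\}.
\]
This set contains the components of $h_F$, and also $\det(h_F'h_F'^\top)$. Choose $G_1,\dots,G_p\in I$ whose gradients at $t_0$ form a basis of the span of all the gradients $\nabla P[F](t_0)$, $P\in I$. Split the coordinates so that $J=\det\partial_vG$ does not vanish at $t_0=(v_0,s_0)$. If $p=0$, put $J=1$.

For a small box $L$ with $t_0$ in its interior and for large $M$, we have $F\in K$. Near $t_0$, the zero set of $G[F]$ is a graph $v=\tau(s)$. Write $\bar P(s)=P[F](\tau(s),s)$. For $l\le e$, the element
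\[
P_l=J\,\partial_{s_l}P-\partial_vP\cdot\operatorname{adj}(\partial_vG)\,\partial_{s_l}G
\]
belongs to $\cP$ and satisfies $\bar P_l=\bar J\,\partial_{s_l}\bar P$. If $P\in I$, its gradient at $t_0$ is a combination of those of the $G_i$. Thus $\partial_{s_l}\bar P(s_0)=0$, that is, $P_l\in I$.

Suppose that every $\bar P$ with $P\in I$ vanishes at $s_0$ to order at least $N$. Then so does $\partial_{s_l}\bar P=\bar P_l/\bar J$, and $\bar P$ vanishes to order at least $N+1$. By induction, all these functions vanish to infinite order. Finally,
\[
\min_{|\mu|=1}|\mu^\top h_F'|\le\det(h_F'h_F'^\top)^{1/(2q)}.
\]
Therefore \eqref{e:defA} holds at $(\tau(s),s)$ with $\eps=O(|s-s_0|^{N+1})$ for every $N$, which proves (b). In the analytic case the functions $\bar P$, $P\in I$, are analytic, so they vanish near $s_0$. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{t:an}}

For a finite set $B$, let $X^B$ be the series obtained from $X$ by replacing $\xi_k$ with $\xi_k'$ for $k\in B$. Put $\pi_k=\P(\xi_k\ne\xi_k')$. The following lemma uses only independence. Its second part is needed in Section \ref{s:ext}.

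\begin{lem}\label{l:res}
Let $A\subset\cC$ be a Borel set and let the $B_j$ be disjoint finite sets. After passing to a subsequence of $(B_j)$, the following hold a.s.\ on the event $\{X\in A\}$:
\begin{enumerate}
\item[(a)] $X^{B_j}\in A$ for all large $j$;
\item[(b)] if $Q=\sup_j\sum_{k\in B_j}\pi_k$ is finite, then $X^{\{k\}}\in A$ for all large $j$ and all $k\in B_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=\{X\in A\}$ and $\eta>0$. Choose an event $E_0$ depending on finitely many $\xi_k$, with $\P(E\triangle E_0)\le\eta$. For large $j$, the event $E_0$ does not involve the indices in $B_j$. If $X\in A$ and $X^{B_j}\notin A$, one of the two coefficient sequences therefore lies in $E\triangle E_0$. This has probability at most $2\eta$.

For (b), let $N_j$ be the number of $k\in B_j$ with $\xi_k\ne\xi_k'$, so that $\E N_j^2\le Q^2+Q$. The same argument, together with the exchangeability of $\xi_k$ and $\xi_k'$, gives
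\[
\sum_{k\in B_j}\P\big(X\in A,\ X^{\{k\}}\notin A\big)\le2\,\E\big(\mathbf 1_{E\triangle E_0}N_j\big)\le2\sqrt{\eta(Q^2+Q)}.
\]
Both quantities thus tend to $0$ as $j\to\infty$. Take a subsequence along which they are summable, and apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:an}]
By Proposition \ref{p:cells}(c), an analytic path with a tangency belongs to one of the countably many sets $A(s,0)$ with $s$ rational. Let $A$ be such a set, and suppose that $\P(X\in A)>0$. Pass to the subsequence of Lemma \ref{l:res}.

By Fubini's theorem we can fix a value of $(\xi_k)$ such that $X\in A$, $|\xi_k|=O(b_k)$, and, for almost every $(\xi_k')$, we have $X^{B_j}\in A$ for large $j$. Let $(t,\lambda)$ be given by Proposition \ref{p:cells}(a) for this path. It does not depend on $(\xi'_k)$. Put
\[
Z_j=X^{B_j}-X=\sum_{k\in B_j}(\xi_k'-\xi_k)f_k .
\]
By \eqref{e:flat} and hypothesis (ii), for almost every $(\xi_k')$,
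\begin{equation}\label{e:small}
|\lambda\cdot Z_j(t)|\le C\|Z_j\|_{R,t}^2=o\big(m_j(t,\lambda)\big).
\end{equation}

Since $\xi_1$ is not constant, there is $\delta>0$ with $\P(|\xi_1-x|\ge\delta)\ge\delta$ for all $x$. Condition on all the $\xi_k'$, $k\in B_j$, except one whose index attains the maximum $m_j(t,\lambda)$. This shows that the event $\{|\lambda\cdot Z_j(t)|\ge\delta\,m_j(t,\lambda)\}$ has probability at least $\delta$. These events are independent, so infinitely many occur. This contradicts \eqref{e:small}.
\end{proof}

\section{Proof of Theorem \ref{t:sm}}

In the smooth case we need an estimate for $\eps>0$. It comes from a porosity count: at each of about $\log(1/\eps)$ scales, a fixed proportion of the sign patterns is forbidden.

\begin{lem}\label{l:ball}
Under the hypotheses of Theorem \ref{t:sm}, for each cell there are $c,C_1>0$ such that
\[
\P\big(X\in A(s,\eps)\big)\le C_1\eps^c\qquad(s\in S,\ 0<\eps\le\eps_0).
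\]
\end{lem}

\begin{proof}
Take the sets $B_j$ associated with the $L$ and $R$ of the cell, and let $N$ bound their cardinality. Put $d_k=(\xi_k-\xi_k')/2$, and let $\sigma_k$ be independent random signs. The sequence
\[
\tfrac12(\xi_k+\xi_k')+\sigma_kd_k
\]
has the same law as $(\xi_k)$, and we use it as the coefficient sequence of $X$. Choose $\delta>0$ with $\P(\delta\le|d_1|\le1/\delta)\ge\delta$. Let $H$ be a large integer, fixed below independently of $s$ and $\eps$. We may assume that $\eps$ is small. Let $n$ be the largest integer with
\begin{equation}\label{e:n}
\delta\,\theta_0^{nH}>2CC_0\,\eps .
\end{equation}

Call $j\in\{H,2H,\dots,nH\}$ \emph{usable} if $\delta\le|d_k|\le1/\delta$ for all $k\in B_j$. These events are independent, each of probability at least $\delta^N$. Condition on $(\xi_k)$, on $(\xi_k')$, and on all signs outside the usable blocks. The path is now a function of the signs in those blocks.

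Fix a usable $j$ and the signs in the usable blocks before it. We claim that at least one choice of signs in $B_j$ cannot be completed to a path in $A(s,\eps)$.

This is clear if no choice can be completed. Otherwise, let $F\in A(s,\eps)$ be a completion, take $(t,\lambda)$ from Proposition \ref{p:cells}(a), and let $k\in B_j$ attain $m=m_j(t,\lambda)$. Let $\widetilde F$ be any path with the same signs as $F$ in the blocks up to $B_j$, except that $\sigma_k$ is reversed. Then $g=\widetilde F-F$ is the sum of $\pm2d_kf_k$ and of terms from later usable blocks, with coefficients at most $2/\delta$ in modulus. By (i), for large $H$,
\[
|\lambda\cdot g(t)|\ge2\delta m-\frac{2N}{\delta}\sum_{l\ge1}C_0\theta^{lH}m\ge\delta m.
\]
By (i) and (ii), there is $\omega_H$, tending to $0$ as $H\to\infty$, such that
\[
\|g\|_{R,t}\le\frac{2N}{\delta}\,\omega_H\sum_{l\ge0}\big(C_0\theta^{lH}m\big)^{1/2}.
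\]
Hence $C\|g\|_{R,t}^2\le\delta m/2$ for large $H$. If $\widetilde F$ belonged to $A(s,\eps)$, \eqref{e:flat} would give $\delta m\le2C\eps$. This is impossible by \eqref{e:n}, because $m\ge\theta_0^{nH}/C_0$. The claim follows.

If there are $\nu$ usable blocks, the conditional probability of $A(s,\eps)$ is therefore at most $(1-2^{-N})^\nu$. Taking expectations,
\[
\P\big(X\in A(s,\eps)\big)\le\big(1-2^{-N}\delta^N\big)^n .
\]
Since $n$ is comparable to $\log(1/\eps)$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sm}]
Fix a cell, with the exponent $c$ of Lemma \ref{l:ball}, and consider the normalised occupation measure
\[
\ell(\eps)=\eps^{-c}\,\operatorname{Leb}_e\{s\in S:X\in A(s,\eps)\}.
\]
By Fubini's theorem, $\E\,\ell(\eps)\le C_1\operatorname{Leb}_e(S)$. By Fatou's lemma, $\liminf_{i\to\infty}\ell(1/i)$ is a.s.\ finite. This holds for all cells at once, since they are countably many.

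If $X$ has a tangency, Proposition \ref{p:cells}(b) gives a cell for which $\ell(\eps)\ge\eps^{e/N-c}$ for every $N$ and all small $\eps$. With $N>e/c$, this tends to infinity. So a.s.\ there is no tangency.
\end{proof}

\section{Some extensions and applications}\label{s:ext}

We now treat holomorphic series, identifying $\C$ with $\R^2$. Proposition \ref{p:cells} does not involve the coefficients, and Lemma \ref{l:res} holds equally for complex ones. If $W$ is a complex submanifold and $(t,\lambda)$ is a tangency of a holomorphic map, then so is $(t,\ii\lambda)$. Thus, for $\eps=0$, inequality \eqref{e:flat} holds with the Hermitian product in place of the real one, after doubling $C$.

\begin{proof}[Proof of Theorem \ref{t:bertini}]
If $(x_k)$ is an atom, then (ii) fails for $f=-\sum x_kf_k$. Conversely, assume (i), and write $X=f+\sum\xi_kf_k$.

Suppose first that $\sum\pi_k<\infty$. Let $a_k$ be the mass of the largest atom of $\xi_k$. Then $1-a_k\le\pi_k$, while (i) says that $\prod a_k=0$. Hence some $\xi_k$ has no atom. Condition on the other coefficients. If $X$ has a singular zero, then $\xi_k$ is a critical value of the holomorphic function $-(X-\xi_kf_k)/f_k$. Such a function has only countably many critical values, being constant on each irreducible component of its critical set. So (ii) holds.

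Suppose now that $\sum\pi_k=\infty$, and choose disjoint finite sets $B_j$ with $1\le\sum_{k\in B_j}\pi_k\le2$. Take $W=\Omega\times\{0\}$. As before, it suffices to show that $\P(X\in A)=0$ for $A=A(s,0)$. By Lemma \ref{l:res}(b) and the second Borel--Cantelli lemma, a.s.\ on $\{X\in A\}$ there are infinitely many $k$ with $\xi_k'\ne\xi_k$ and $X^{\{k\}}\in A$. For these $k$, the functions $g_k=(\xi_k'-\xi_k)f_k$ have no zero and tend to $0$ locally uniformly. By \eqref{e:flat}, there is a point $z$ at which all of them satisfy
\[
|g_k(z)|\le2C\|g_k\|_{R,z}^2 .
\]
For large $k$, the function $-\log|g_k|$ is positive and harmonic on a fixed ball centred at $z$. Harnack's inequality gives $|g_k|\le|g_k(z)|^{3/4}$ on a smaller fixed ball. Cauchy's estimates then give $\|g_k\|_{R,z}=O(|g_k(z)|^{3/4})$. Thus $0<|g_k(z)|=O(|g_k(z)|^{3/2})$, which is impossible since $g_k(z)\to0$.
\end{proof}

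\begin{proof}[Proof of Theorem \ref{t:sch}]
We may assume that $\K$ is algebraically closed. Fix $r$. On the set of $n$-tuples $\mathbf z$ of distinct non-zero points of $\Omega$, put
\[
Y(\mathbf z)=(\partial^\beta F(z_i))_{i\le n,\,|\beta|\le r}.
\]
Let $V$ be an irreducible variety over $\K$, and let $W$ be the part of its smooth locus lying over these tuples. There are countably many such $V$. Up to normalisation, a tangency of $Y$ at $\mathbf z$ is a non-zero functional
\[
\eta(g)=\sum_{i,\beta}\eta_{i,\beta}\,\partial^\beta g(z_i)
\]
such that the linear form
\[
\zeta=\sum_{i,\beta}\eta_{i,\beta}\big(dy_{i,\beta}-\nabla\partial^\beta F(z_i)\cdot dz_i\big)
\]
vanishes on the tangent space of $W$ at $x=(\mathbf z,Y(\mathbf z))$. We argue by induction on $n$, assuming that a.s.\ there is no tangency with fewer than $n$ points, for any variety.

We first show that a.s.\ every tangency involves all $n$ points. Let $I$ be the set of $i$ for which some $\eta_{i,\beta}$ is non-zero. Then $\zeta$ depends only on the coordinates with $i\in I$. Let $x_I$ be the projection of $x$ on these coordinates, and let $V_0$ and $V_I$ be the smallest varieties over $\K$ containing $x$ and $x_I$. These points are generic over $\K$, so they are smooth points, and the projection $T_xV_0\to T_{x_I}V_I$ is onto by generic smoothness. Since $V_0\subset V$, the form $\zeta$ vanishes on $T_xV_0$, and hence on $T_{x_I}V_I$. This is a tangency with $|I|$ points, so $|I|=n$.

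Now let $A=A(s,0)$ belong to a cell for $W$. Put $b=n(r+1)$ and $\kappa_j=(b+1)j$, and consider the disjoint blocks
\[
B_j=\{\beta+\kappa_je_l:\ |\beta|\le b,\ 1\le l\le D\},
\]
where $e_1,\dots,e_D$ is the standard basis. Their cardinality is bounded. By Lemma \ref{l:res}(b) and the second Borel--Cantelli lemma, a.s.\ on $\{Y\in A\}$ there are infinitely many $j$ such that, for all $\alpha\in B_j$, we have $\xi_\alpha'\ne\xi_\alpha$ and $Y^{\{\alpha\}}\in A$. Dividing \eqref{e:flat} by $|\xi_\alpha'-\xi_\alpha|$, we get a tangency $(\mathbf z,\eta)$ and a constant $C'$ such that, for these $\alpha$,
\begin{equation}\label{e:mono}
|\eta(z^\alpha)|\le C'\,|\xi_\alpha'-\xi_\alpha|\,\max_i\|z^\alpha\|_{R+r,z_i}^2 .
\end{equation}

Choose $i$ and $l$ so that $\rho=|z_{i,l}|>0$ is the largest modulus of a coordinate of $\mathbf z$. As the tangency involves $z_i$, we can take $\beta_0$ of maximal length with $\eta_{i,\beta_0}\ne0$. For $i'\ne i$, let $u_{i'}$ be an affine function equal to $0$ at $z_{i'}$ and to $1$ at $z_i$. The polynomial
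\[
P(z)=(z-z_i)^{\beta_0}\prod_{i'\ne i}u_{i'}(z)^{r+1}
\]
has degree at most $b$, and $|\eta(z^{\kappa e_l}P)|=\beta_0!\,|\eta_{i,\beta_0}|\,\rho^\kappa$ for all $\kappa$. So each $B_j$ contains an $\alpha$ with $|\eta(z^\alpha)|\ge c\rho^{\kappa_j}$, where $c>0$ does not depend on $j$.

On the other hand, the norms in \eqref{e:mono} are $O(\kappa_j^{R+r}\rho^{\kappa_j})$. For $\rho<\rho'<\rho_0$, convergence of the series gives $|\xi_\alpha'-\xi_\alpha|=O(\rho'^{-\kappa_j})$. Thus \eqref{e:mono} implies
\[
c\le O\big(\kappa_j^{2(R+r)}(\rho/\rho')^{\kappa_j}\big)
\]
for infinitely many $j$, which is false. Hence $\P(Y\in A)=0$, and Proposition \ref{p:cells}(c) completes the induction.

Finally, apply transversality at $x$ to the variety $V_0$. It gives $\dim V_0+nD\ge nD+n\binom{D+r}{r}$, and $\dim V_0$ is the left-hand side of \eqref{e:sch}.
\end{proof}

\section{Examples}\label{s:ex}

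\subsection{Eigenfunction series}

We work in countably many products of analytic charts. For the multijet of order $r$ at $n$ points, a unit vector $\lambda$ is a non-zero functional
\[
\eta(g)=\sum_{i\le n,\,|\beta|\le r}\lambda_{i,\beta}\,\partial^\beta g(t_i).
\]
By the Borel--Cantelli lemma we may take $b_k=k^{1/a}$. By Weyl's law and Sobolev's inequality, $k$, $b_k$ and $\|\varphi_k\|_{C^R}$ are at most polynomial in $1+\nu_k$. In particular, the series converges a.s.\ in $C^\infty$.

\begin{proof}[Proof of Theorem \ref{t:eig}(a)]
Since $\gamma\ge1$, a.s.\ there is a constant $C$ with $\|\Delta^m(X-f)\|_{L^2}\le C^{m+1}(2m)!$ for all $m$. By the theorem of Kotake and Narasimhan \cite{KN}, these bounds imply that $X-f$ is analytic. Let $\Lambda=2^j$ and
\[
B_j=\{k:\Lambda\le\nu_k\le(3/2)^{1/\gamma}\Lambda\}.
\]
Lemma \ref{l:window} in the appendix gives $\sum_{k\in B_j}\eta(\varphi_k)^2\ge1$ for large $j$. Hence $m_j\ge\Lambda^{-O(1)}e^{-3\Lambda^\gamma/2}$. The left-hand side in Theorem \ref{t:an}(ii) is at most $\Lambda^{O(1)}e^{-2\Lambda^\gamma}$, so that theorem applies.
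\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eig}(b)]
All estimates are uniform in $\lambda$ and in $(t_1,\dots,t_n)$ ranging over a compact set of tuples of distinct points. Let $x$ be the first coordinate on the torus, and put $\eta_\kappa(g)=\eta(e^{\ii\kappa x}g)$. Let $\cN(\kappa)$ be the largest modulus of the coefficients of $\eta_\kappa$. By Leibniz's rule, $\cN$ is the largest modulus of finitely many polynomials in $\kappa$ of degree at most $r$, and $\cN(0)\asymp1$. Given $r+1$ nodes with gaps at least $w$, all within distance $\Lambda$ of $\kappa$, Lagrange interpolation yields
\begin{equation}\label{e:lag}
\cN(\kappa)\le C(1+\Lambda/w)^r\max_{\text{nodes}}\cN .
\end{equation}
Let $b=n(r+1)$ and $\Gamma=\{\beta\in\N^D:|\beta|\le b\}$. By Hermite interpolation in the variables $e^{\ii t_l}$, the span of the functions $e^{\ii\beta\cdot t}$, $\beta\in\Gamma$, realises all $r$-jets at the $n$ points. Therefore
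\[
\max_{\beta\in\Gamma}\big|\eta\big(e^{\ii(\beta+\kappa e_1)\cdot t}\big)\big|\asymp\cN(\kappa).
\]

Put $\kappa_i=(b+1)\lfloor i^{1/\gamma}\rfloor$, and call $\kappa_{(r+1)j},\dots,\kappa_{(r+1)j+r}$ the nodes of rank $j$. Let $B_j$ index the sines and cosines with frequency $\beta+\kappa e_1$, where $\beta\in\Gamma$ and $\kappa$ is a node of rank $j$. These blocks are disjoint and have bounded size. Since $\gamma\le1$, the weights $e^{-\nu_k^\gamma}$ on $B_j$ are comparable to $\vartheta^j$, with $\vartheta=e^{-(r+1)(b+1)^\gamma}$. Hence $m_j\asymp\vartheta^j\cN_j$, where $\cN_j$ is the maximum of $\cN$ over the nodes of rank $j$.

The gaps between nodes of rank $j$ are at least $cj^{1/\gamma-1}$. For $i\ge j$, the nodes of ranks $i$ and $j$ are within distance $C(i-j+1)^{1/\gamma}j^{1/\gamma-1}$. Applying \eqref{e:lag} at $\kappa=0$ and at the nodes of rank $i$, we obtain
\[
\cN_j\ge c\,j^{-r/\gamma},\qquad\cN_i\le C(i-j+1)^{r/\gamma}\cN_j .
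\]
This gives Theorem \ref{t:sm}(i) for any $\theta_0<\vartheta<\theta<1$. The left-hand side of (ii) is at most $j^{O(1)}\vartheta^{2j}$, so (ii) holds too.

The last assertions of Theorem \ref{t:eig} follow, in both cases, by taking the submanifolds defined by $X(t)=u$, by $\nabla X(t)=0$, and by $\nabla X(t_1)=\nabla X(t_2)=0$, $X(t_1)=X(t_2)$. The third has codimension $2\dim\cM+1$, so it is not met.
\end{proof}

\subsection{Berry's wave with random signs}

In polar coordinates $(\varrho,\phi)$, let
\[
X=\xi_0J_0(\varrho)+\sqrt2\sum_{k\ge1}J_k(\varrho)(\xi_k\cos k\phi+\zeta_k\sin k\phi),
\]
with independent random signs. This field has the covariance of Berry's wave. It solves $\Delta X+X=0$, so it is analytic. Since $J_k(\varrho)\sim(\varrho/2)^k/k!$ for $\varrho>0$, the possible values at a point are covered by $2^{2N+1}$ intervals of length $O(C^N/N!)$. They form a set of dimension zero.

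Apply Theorem \ref{t:an} to $(X,\partial_\varrho X,\partial_\phi X)$ on $\R^2\setminus\{0\}$, with $B_j$ made of the two terms of order $j$. We have
\[
\big|(\lambda_0+\lambda_1\partial_\varrho+\lambda_2\partial_\phi)(J_je^{\ii j\phi})\big|=|J_j|\,\big|\lambda_0+\lambda_1J_j'/J_j+\ii j\lambda_2\big|\ge c\,|J_j|
\]
for large $j$, because $J_j'/J_j\sim j/\varrho$. The derivatives of bounded order of these terms are at most $j^{O(1)}|J_j|$. So hypothesis (ii) holds. At the origin, the gradient is never zero. We conclude that a.s.\ $X$ is a Morse function on $\R^2$ and its nodal set is a smooth curve.

\subsection{The Bargmann--Fock field with random signs}

Let $F(x)=\sum_\alpha\pm x^\alpha/\sqrt{\alpha!}$ and $X(x)=e^{-|x|^2/2}F(x)$ on $\R^D$. The zeros and the critical points of $X$ are given by $F=0$ and $\nabla F=xF$. Both conditions define smooth varieties over $\mathbb Q$ in the space of $1$-jets, and neither holds at the origin. By Theorem \ref{t:sch}, in every dimension, a.s.\ $X$ is a Morse function with a smooth nodal set.

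\subsection{Random Euler products}

Let $\mathcal L(s)=\prod_p(1-\xi_pp^{-s})^{-1}$, with independent signs indexed by the primes. On $\operatorname{Re}s>1/2$,
\[
\log\mathcal L(s)=-\tfrac12\sum_p\log(1-p^{-2s})+\sum_p\xi_p\operatorname{artanh}(p^{-s}).
\]
The last series a.s.\ converges locally uniformly there, and its terms have no zeros. Given $a\ne0$, apply Theorem \ref{t:bertini} to $\log\mathcal L-w$ for each logarithm $w$ of $a$. It shows that a.s.\ all solutions of $\mathcal L(s)=a$ in this half-plane are simple.

\appendix
\section{Two auxiliary results}

\subsection{The example \eqref{e:counter}}\label{a:counter}

For a sequence of signs $\omega$, let $X_\omega$ be the sum in \eqref{e:counter} without $f$. Encode the $k$th pair of signs by a digit $\omega_k\in\{0,1,2,3\}$, and put $t(\omega)=\sum\omega_k8^{-k}$. If $\omega$ and $\omega'$ first differ at rank $k$, then $|t(\omega)-t(\omega')|\ge\frac478^{-k}$. Since $\gamma>1$, for all $R$ and $N$,
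\[
\|X_\omega-X_{\omega'}\|_{C^R}\le4\sum_{i\ge k}i^Re^{-i^\gamma}\le C_{R,N}\,|t(\omega)-t(\omega')|^N .
\]
The $X_\omega$ are also uniformly bounded in each $C^R$. Hence the Taylor series of $-X_\omega$ at the points $t(\omega)$ satisfy Whitney's compatibility conditions on a Cantor subset of $[0,1/2]$. Whitney's extension theorem \cite{Wh} gives a smooth $f$ with these Taylor series. We may take it supported in $(-1,1)$ and extend it periodically. Then $f+X_\omega$ vanishes to infinite order at $t(\omega)$, for every $\omega$.

\subsection{A lower bound in a spectral window}

\begin{lem}\label{l:window}
Let $\eta\ne0$ be a real distribution with finite support on $\cM$, and let $\sigma>1$. Then $\sum_{\Lambda\le\nu_k\le\sigma\Lambda}\eta(\varphi_k)^2\to\infty$ as $\Lambda\to\infty$.
\end{lem}

\begin{proof}
Let $D=\dim\cM$ and $h=1/\Lambda$. Choose a non-zero $\psi\in C_c^\infty((1,\sigma^2))$ with $0\le\psi\le1$. By \cite[Theorem 14.9]{Zw}, $\psi(-h^2\Delta)$ is a semiclassical pseudodifferential operator of order $-\infty$, with principal symbol $\psi(|\xi|_t^2)$. Its kernel $K_h$ is therefore $O(h^\infty)$, with all its derivatives, away from the diagonal. In a chart around $t$,
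\[
h^DK_h(t+hx,t+hy)\longrightarrow c_t\int e^{\ii(x-y)\cdot\xi}\,\psi(|\xi|_t^2)\,d\xi
\]
locally uniformly with all derivatives, where $c_t>0$. Let $r_0$ be the order of $\eta$, and let $P_i(\partial)$ be its homogeneous part of order $r_0$ at the point $t_i$ of its support. Then
\[
h^{D+2r_0}\sum_k\psi(h^2\nu_k^2)\,\eta(\varphi_k)^2=h^{D+2r_0}(\eta\otimes\eta)(K_h)\longrightarrow\sum_ic_{t_i}\int P_i(\xi)^2\,\psi(|\xi|_{t_i}^2)\,d\xi .
\]
The limit is positive, because some $P_i$ is non-zero.
\end{proof}

\end{document}
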